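\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\NSp}{\mathtt{NSp}}
\newcommand{\SH}{\mathtt{SH}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\dim_{\mathrm{nuc}}}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
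\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Noncommutative CW-spectra, $KK$-theory, and the stable homotopy category of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arone, Barnea and Schlank showed that the stable homotopy theory of noncommutative CW-complexes is controlled by the mapping spectra between matrix algebras. In this paper we pass from finite complexes to all separable $C^*$-algebras of finite nuclear dimension. Our setting is the stable homotopy category of Connes and Higson, through which every homology theory of separable $C^*$-algebras factors.

The main result is a fracture square. If $A$ is nuclear and satisfies the UCT, and $B$ has finite nuclear dimension, then the spectrum of stable maps from $A$ to $B$ is obtained by gluing $KK(A,B)$ to the spectra of stable maps from $A$ to the subhomogeneous quotients of $B$. We also prove a Whitehead theorem, which does not need the UCT. A homomorphism between algebras of finite nuclear dimension is a stable homotopy equivalence if and only if it is a $KK$-equivalence and induces an isomorphism on the compactly supported cohomology of the spaces of finite-dimensional irreducible representations. As an application we classify AF algebras up to stable homotopy. Finally, we use the rank filtration to show that the dimension hypothesis cannot be dropped.
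\end{abstract}

\tableofcontents

\section{Introduction}

In~\cite{ABS1,ABS2} Arone, Barnea and Schlank constructed the $\infty$-category $\NSp$ of noncommutative CW-spectra, and reduced its study to that of the spectra $\SSS^{k,l}$ of stable homomorphisms from $M_l$ to $M_k$. The algebras that this theory describes directly are the finite noncommutative CW-complexes. They are \emph{subhomogeneous}: the dimensions of their irreducible representations are bounded. Most group algebras, crossed products and quantum spaces are not of this kind.

There is a stable homotopy category $\SH$ that contains all separable $C^*$-algebras. It goes back to Connes and Higson~\cite{CH}, and was developed by Dadarlat~\cite{Da1} and Thom~\cite{Thom}. Let $SA=C_0(0,1)\otimes A$, and let $[[A,B]]$ be the set of homotopy classes of asymptotic morphisms. The morphisms from $A$ to $B$ in $\SH$ are $\pi_0$ of a spectrum $\{A,B\}$ with
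\[
\pi_q\{A,B\}=\colim_j\,[[S^jA,S^{j+q}B]].
\]
Every homology theory, that is, every homotopy invariant graded functor taking extensions to long exact sequences, factors through $\SH$. Two parts of $\SH$ are classical. On commutative algebras it gives the stable homotopy theory of compact spaces. If the target is tensored with the compact operators $\KK$, it gives $E$-theory, which agrees with Kasparov's theory when the source is nuclear. Accordingly, for nuclear $A$ we write $KK(A,B)$ for the spectrum $\{A,B\otimes\KK\}$.

Our goal is to determine $\{A,B\}$ for a large class of algebras that are neither subhomogeneous nor stable. Let $I_nB$ be the intersection of the kernels of all representations of $B$ of dimension at most $n$, and put
\[
B^{\le n}=B/I_nB.
\]
The notion of dimension that we use is the nuclear dimension of Winter and Zacharias~\cite{WZ2}, which extends covering dimension. The following is Theorem~\ref{t:main} in the text.

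\begin{thm}\label{t:intro}
Let $A$ and $B$ be separable $C^*$-algebras, with $A$ nuclear and $B$ of finite nuclear dimension.
\begin{enumerate}
\item There is a natural fiber sequence of spectra
\[
\{A\otimes\KK,B\}\to\{A,B\}\to\holim_n\,\{A,B^{\le n}\}.
\]
\item If $A$ satisfies the universal coefficient theorem (UCT) of~\cite{RS}, then the following square is a homotopy pullback:
\[
\begin{CD}
\{A,B\} @>>> \holim_n\,\{A,B^{\le n}\}\\
@VVV @VVV\\
KK(A,B) @>>> \holim_n KK(A,B^{\le n}).
\end{CD}
\]
\end{enumerate}
\end{thm}

The bottom row is governed by $K$-theory. The upper right corner is governed by matrix algebras, in the following sense. Let $\Irr_nB$ be the space of surjective homomorphisms $B\to M_n$. It is a principal $PU(n)$-bundle over a locally compact space $\Prim_nB$. For finitely presented $A$, the $n$-th layer of the tower $\{A,B^{\le n}\}$ is computed by a spectral sequence that starts from
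\[
H^*_c\bigl(\Prim_nB;\pi_*\{A,M_n\}\bigr),
\]
and for general $A$ one takes a homotopy limit. Here $H_c^*$ is \v Cech cohomology with compact supports. Moreover $\{M_l,M_n\}\simeq\SSS^{n,l}$, and on finite complexes $\SH$ agrees with $\NSp$ up to the reversal of arrows (Propositions~\ref{p:subhom} and~\ref{p:NSp}). Informally, then, the stable homotopy theory of finite-dimensional noncommutative spaces has two ingredients: $KK$-theory and noncommutative CW-spectra.

The second main result recognizes the equivalences. It is Theorem~\ref{t:whitehead} in the text, and it does not assume the UCT.

\begin{thm}\label{t:introW}
Let $f\colon A\to B$ be a homomorphism between separable $C^*$-algebras of finite nuclear dimension. The following are equivalent.
\begin{enumerate}
\item $f$ is an isomorphism in $\SH$.
\item $f$ is a $KK$-equivalence, and $H^*_c(\Irr_nA;\ZZ)\to H^*_c(\Irr_nB;\ZZ)$ is an isomorphism for all $n\ge1$.
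\item $S^3f$ is an asymptotic homotopy equivalence.
\end{enumerate}
\end{thm}

Thus a map satisfying (2) induces an isomorphism on \emph{every} homology theory. By~\cite{Da2}, it also makes $S^3A$ and $S^3B$ shape equivalent. Here are two consequences. The first identifies the algebras whose stable homotopy type is entirely $K$-theoretic.

\begin{cor}\label{c:bott}
Let $B$ be separable and of finite nuclear dimension. The corner embedding $B\to B\otimes\KK$ is an isomorphism in $\SH$ if and only if $H_c^*(\Prim_nB;\ZZ)=0$ for all $n$.
\end{cor}

\begin{cor}\label{c:AF}
Two separable AF algebras $A$ and $B$ are isomorphic in $\SH$ if and only if there is a group isomorphism $K_0(A)\cong K_0(B)$ that carries $K_0(I_nA)$ onto $K_0(I_nB)$ for every $n$.
\end{cor}

\begin{rem}
Some hypothesis on the dimension is needed. In Section~\ref{s:sharp} we show that the square of Theorem~\ref{t:intro} is not a pullback for a certain continuous trace algebra with infinite-dimensional spectrum. We do not know whether the UCT can be omitted from part (2).
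\end{rem}

The idea of the proof is as follows. Suppose that all representations of the target have large dimension. Then the image of a nuclear algebra has a large approximate commutant. We use elements of the commutant to translate the suspension coordinate of a map out of $SA$ by an operator-valued amount. This shrinks the support of the map, until its complement has room for infinitely many copies of it. The map then extends to $SA\otimes\KK$, where Bott periodicity is available.

\subsubsection*{Relation to earlier work}
Dadarlat~\cite{Da3} classified commutative algebras up to asymptotic homotopy after tensoring with $\KK$. Thom~\cite{Thom} studied a matrix-stable version of $\SH$, with particular attention to noncommutative cell complexes, and Mahanta~\cite{Mah} considered the groups $\pi_*\{\CC,M_n\}$. Recently Bunke~\cite{Bun} compared group completed representation spaces with $E$-theory, again with stabilized targets. Section~\ref{s:subhom} is a modest extension of ideas in~\cite{ABS2,Mah,Thom}. The new work concerns targets whose irreducible representations have unbounded or infinite dimension.

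The closest precedents for that part are the $K$-stability theorems for unitary groups, which correspond to the single source $C_0(0,1)$. They are due, among others, to Jiang~\cite{Jia} and to Evington, Hua, Schafhauser, Seth, Tikuisis and White~\cite{EHS}. Like the latter authors, we use the trace-kernel ideal of Matui and Sato~\cite{MS} and Schafhauser's insight that it behaves like a stable algebra~\cite{Sch}. Our constructions of central elements adapt those of Winter~\cite{Win} and of Robert and Tikuisis~\cite{RT}. The idea of reaching purely infinite quotients by using many commuting copies of a central subalgebra is taken from~\cite{OAI}, although we implement it by a different argument.

\subsubsection*{Outline of the sections}
In Section~\ref{s:spectra} we define the spectra $\{A,B\}$. In Section~\ref{s:subhom} we treat subhomogeneous targets and make the connection with $\NSp$. Sections~\ref{s:comparison} and~\ref{s:shrink} contain the analysis: the first shows how to find room, and the second how to shrink a homomorphism. In Section~\ref{s:fracture} we prove the fracture square, and in Section~\ref{s:whitehead} the Whitehead theorem and its corollaries. Section~\ref{s:sharp} contains the counterexample in infinite dimension.

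\section{The spectra $\{A,B\}$ and their basic properties}\label{s:spectra}

In this section we fix a model for $\{A,B\}$ and describe its behavior under limits. Homomorphisms are $*$-homomorphisms and need not be unital. All algebras are separable, except those explicitly built from bounded paths or bounded sequences. We write $[A,B]$ for homotopy classes of homomorphisms, and
\[
\fA B=C_b([0,\infty),B)/C_0([0,\infty),B),\qquad B_\infty=\ell^\infty(B)/c_0(B).
\]
An asymptotic morphism is a homomorphism $A\to\fA B$.

\begin{define}
Let $\As(A,B)$ be the simplicial set whose $p$-simplices are the homomorphisms $A\to\fA C(\Delta^p,B)$, pointed by zero. The spectrum $\{A,B\}$ is the stabilization of the simplicial functor $X\mapsto\As(C_0(X,A),B)$ on finite pointed complexes. Thus its $j$-th space is $\As(S^jA,B)$.
\end{define}

The functor $\fA$ is exact. Therefore a map from a finite simplicial set $Y$ to $\As(A,B)$ is a homomorphism $A\to\fA C(|Y|,B)$. It follows that $\As(A,B)$ is a Kan complex, that $\pi_p\As(A,B)=[[A,S^pB]]$, and that $\As(A,-)$ takes mapping cones to homotopy fibers. The sets $[[A,B]]$ form a category, whose isomorphisms are the asymptotic homotopy equivalences. We use the following standard facts.

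\begin{itemize}
\item[(A1)] If $J\subset B$ is an ideal, the inclusion of $J$ in the mapping cone of $B\to B/J$ is an asymptotic homotopy equivalence after one suspension~\cite{Da1,GHT}. Hence $\Omega\As(A,-)$ takes extensions to fiber sequences.
\item[(A2)] One has $E(A,B)=[[SA\otimes\KK,SB\otimes\KK]]$. For $j,p\ge1$, suspension and the embedding $A\to A\otimes\KK$ induce bijections on $[[S^jA,S^pB\otimes\KK]]$. Every homotopy invariant, half exact, $\KK$-stable functor factors through $E$-theory, and $E(A,B)$ is the Kasparov group for nuclear $A$~\cite{CH,GHT}.
\item[(A3)] If $P$ is semiprojective, then $[P,B]=[[P,B]]$, and $[P,-]$ commutes with sequential inductive limits~\cite{Bla,Da2}. The algebras $S\CC^m$ and $SM_2$ are semiprojective~\cite{Lor}.
\end{itemize}

\begin{lem}\label{l:exact}
The functor $\{A,B\}$ takes extensions in either variable to fiber sequences.
\end{lem}
\begin{proof}
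By (A1) it suffices to consider mapping cone sequences. In the second variable these are unstable fiber sequences. In the first variable, $\colim_j\Omega^j\As(S^j-,B)$ is the Goodwillie linearization of a reduced functor on the opposite of the $\infty$-category of $C^*$-algebras, so it is excisive~\cite[Section 6.1.1]{Lur}.
\end{proof}

The next lemma is a form of the usual reparametrization argument for asymptotic morphisms (compare~\cite{Da2,GHT}).

\begin{lem}\label{l:diagonal}
Let $A$ be the inductive limit of $A_1\to A_2\to\cdots$, and let $B_1\supset B_2\supset\cdots$ be a decreasing sequence of algebras. Then the map
\[
\bigcap_n\As(A,B_n)\to\holim_n\As(A_n,B_n)
\]
is bijective on all homotopy groups.
\end{lem}
\begin{proof}
Replacing $B_n$ by $S^pB_n$, we need only consider $\pi_0$. A point $\varphi$ of the target consists of homomorphisms $A_n\to\fA C([n,n+1],B_n)$ that are compatible at the endpoints. Choose compatible countable dense $\QQ[i]$-$*$-subalgebras of the $A_n$. For $a$ in the $n$-th one, represent $\varphi(a)$ by a continuous function $f_a(s,t)\in B_{\lfloor s\rfloor}$, defined for $s\ge n$ and $t\ge0$.

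The failure of $a\mapsto f_a(s,t)$ to be linear, multiplicative, self-adjoint, contractive and compatible with the connecting maps is measured by countably many error terms. Each tends to zero as $t\to\infty$, uniformly for bounded $s$. So if the continuous function $r(t)$ tends to infinity slowly enough, each tends to zero uniformly for $s\le r(t)$. Then $\psi_t(a)=f_a(r(t),t)$ defines a point $\psi$ of the source, and $f_a(\max(s,\lambda r(t)),t)$, for $0\le\lambda\le1$, is a path from $\varphi$ to the image of $\psi$. This proves surjectivity. For injectivity apply the same construction to a path, adding its two boundary conditions to the list of error terms.
\end{proof}

\section{Subhomogeneous targets and the connection with $\NSp$}\label{s:subhom}

In this section we prove a suspension theorem for the targets $B^{\le n}$, in a range that does not depend on $n$. Put $H_kB=I_{k-1}B/I_kB$. By~\cite{Fel}, this is the algebra $C_0(\Irr_kB,M_k)^{PU(k)}$ of equivariant functions. We recall from~\cite{WZ2} that nuclear dimension does not increase on passing to quotients, hereditary subalgebras or stabilizations. It increases by a controlled amount under extensions and tensor products, and $\dim\Prim_kB\le\dn B$.

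\begin{define}
An algebra $A$ is \emph{semialgebraic} if it has self-adjoint generators $x_1,\dots,x_m$ such that, for every $k$, evaluation at the generators identifies $\Hom(A,M_k)$ with a semialgebraic subset of $M_k^m$.
\end{define}

The universal algebra on finitely many bounded generators, subject to finitely many polynomial relations $\|p(x)\|\le c$, is semialgebraic. Hence matrix algebras are semialgebraic, and every separable algebra is an inductive limit of semialgebraic ones.

\begin{lem}\label{l:gamma}
Let $A$ be semialgebraic and let $G(X)=\Hom(C_0(X,A),M_k)$. Then $S^jA$ is semialgebraic. For $j\ge2$, the space $G(S^j)$ is $(j-1)$-connected and the map $G(S^j)\to\Omega G(S^{j+1})$ is $(2j-1)$-connected.
\end{lem}
\begin{proof}
An element of $G(X)$ is uniquely a sum of terms $\ev_y\otimes\sigma_y$, where the $y$ are at most $k$ distinct non-base points and the $\sigma_y$ are nonzero, mutually orthogonal representations of $A$. In particular, $G(S^j)$ is the image of $(S^j)^k\times G([k])$, where $[k]=\{0,\dots,k\}$. Let $g_r$ be affine coordinates on $S^j$ that vanish at the basepoint. The elements $g_r\otimes x_s$ and $g_rg_{r'}\otimes x_s$ generate $S^jA$, and with respect to them this surjection is polynomial. This proves the first assertion.

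The same description shows, as in~\cite[Section 5]{ABS2}, that the assembly map $\int^{[t]}X^t\wedge G([t])\to G(X)$ is a continuous bijection from a compact space to a Hausdorff space. Hence $G(|X_\bullet|)\cong|G(X_\bullet)|$ for finite pointed simplicial sets $X_\bullet$. The degeneracies of $G(X_\bullet)$ are inclusions of compact semialgebraic sets, so they are cofibrations. The standard simplicial $j$-sphere is a point in degrees below $j$, so $G(S^j)$ is $(j-1)$-connected.

Now regard the reduced singular chains of $G$ as a complex of functors on finite pointed sets, and resolve it by sums of the representable functors $T\mapsto\widetilde\ZZ[T^t]$. The cofiber of $S^1\wedge(S^j)^t\to(S^{j+1})^t$ has no reduced homology below degree $2j+2$. Therefore the same holds for $S^1\wedge G(S^j)\to G(S^{j+1})$. The last assertion follows from the theorems of Hurewicz and Freudenthal.
\end{proof}

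\begin{lem}\label{l:rigid}
If $A$ is semialgebraic, then $[[A,S^pH_kB]]=[A,S^pH_kB]$. This is the set of equivariant pointed homotopy classes of maps from $S^p\wedge(\Irr_kB)^+$ to $\Hom(A,M_k)$.
\end{lem}
\begin{proof}
The compact $PU(k)$-space $Z=\Hom(A,M_k)\subset M_k^m$ has semialgebraic fixed point sets. By Jaworowski's theorem~\cite{Jaw} it is an equivariant retract of a neighborhood in $M_k^m$. Let $\varphi_t$ be an asymptotic morphism. The values of the functions $(\varphi_t(x_1),\dots,\varphi_t(x_m))$ approach $Z$ uniformly as $t\to\infty$, because every ultralimit of such values defines a homomorphism $A\to M_k$. Applying the retraction, we replace $\varphi_t$, for large $t$, by an asymptotically equal path of homomorphisms. The same applies to homotopies.
\end{proof}

\begin{prop}\label{p:subhom}
Suppose that $\dn B\le d$.
\begin{enumerate}
\item For semialgebraic $A$ there is a spectral sequence, with $0\le s\le d$,
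\[
H^s_c(\Prim_kB;\pi_t\{A,M_k\})\Longrightarrow\pi_{t-s}\{A,H_kB\}.
\]
\item For every $A$, every $n$ and $j\ge2$, the suspension map
\[
[[S^jA,S^pB^{\le n}]]\to[[S^{j+1}A,S^{p+1}B^{\le n}]]
\]
is bijective for $2\le p\le2j-d-3$. Its source is zero for $1\le p\le j-d-2$.
\item We have $H^*_c(\Irr_kB;\ZZ)=0$ if and only if $H^*_c(\Prim_kB;\ZZ)=0$. In that case $[[S^2A,S^pH_kB]]=0$ for every $A$ and all $p\ge1$.
\end{enumerate}
\end{prop}
\begin{proof}
Exhaust $\Prim_kB$ by relatively compact open sets $U$, and write each pair $(\overline U,\partial U)$ as an inverse limit of polyhedral pairs of dimension at most $d$. The principal bundle is defined at a finite stage. Both \v Cech cohomology and homotopy classes of maps into an equivariant neighborhood retract turn these inverse limits into colimits. So obstruction theory applies to the sets in Lemma~\ref{l:rigid} just as for a $d$-dimensional complex. The coefficients are untwisted since $PU(k)$ is connected. Part (1) is the resulting Atiyah--Hirzebruch spectral sequence.

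For (2), let $W(A,D)$ be the homotopy fiber of $\As(S^jA,D)\to\Omega\As(S^{j+1}A,D)$. If $A$ is semialgebraic and $D=H_kB$, then Lemmas~\ref{l:gamma} and~\ref{l:rigid} give $\pi_pW(A,D)=0$ for $p\le2j-d-2$ and $\pi_p\As(S^jA,D)=0$ for $p\le j-d-1$. By (A1) the same holds for $D=B^{\le n}$ and $p\ge1$. Lemma~\ref{l:diagonal} extends both statements to arbitrary $A$, with the loss of one degree to a $\lim^1$ term. This gives (2).

For (3), use the Leray spectral sequence of $\Irr_kB\to\Prim_kB$. If the base has nonzero integral cohomology, then its lowest nonzero group survives. If it has none, then by universal coefficients it has none with any coefficients. In that case all obstructions to contracting a map into the simply connected space $G(S^2)$ vanish. This settles semialgebraic $A$, and Lemma~\ref{l:diagonal} gives the general case.
\end{proof}

\begin{prop}\label{p:NSp}
If $A$ and $B$ are finite noncommutative CW-complexes, then $\Hom_{\NSp}(\Sigma^\infty B,\Sigma^\infty A)\simeq\{A,B\}$. In particular, $\{M_l,M_k\}\simeq\SSS^{k,l}$.
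\end{prop}
\begin{proof}
The left side is the spectrum with spaces $\Hom(S^jA,B)$, and it maps to the right side by constant asymptotic morphisms. By Lemma~\ref{l:rigid} this map is an equivalence for matrix algebras. Both sides are excisive in each variable, and the finite complexes are generated from matrix algebras by finite homotopy limits~\cite{ABS1}.
\end{proof}

\section{Comparison in algebras of finite nuclear dimension}\label{s:comparison}

In this section we show that a positive element can be moved into any hereditary subalgebra of much larger rank (Proposition~\ref{p:comparison}). Let us begin with the tools.

A map has \emph{order zero} if it is completely positive, contractive and preserves orthogonality. Such a map is a homomorphism into the bidual multiplied by a commuting positive contraction. It preserves Cuntz subequivalence, it pulls traces back to traces, and its image generates a quotient of the cone on its source~\cite{WZ1}. We use nuclear dimension in the following form~\cite[Proposition 3.2]{WZ2}.

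\begin{itemize}
\item[(N)] If $\dn B\le d$, there are finite-dimensional algebras $F^c_\lambda$, for $0\le c\le d$ and $\lambda\in\mathbb N$, and completely positive contractions $\varphi^c_\lambda\colon B\to F^c_\lambda$ and $\psi^c_\lambda\colon F^c_\lambda\to B$, such that $\sum_c\psi^c_\lambda\varphi^c_\lambda\to\mathrm{id}$ pointwise. The maps $\psi^c_\lambda$ have order zero, and so do the induced maps
\[
B\xrightarrow{\varphi^c}\textstyle\prod_\lambda F^c_\lambda/\bigoplus_\lambda F^c_\lambda\xrightarrow{\psi^c}B_\infty.
\]
\end{itemize}
If $B^{\le n}=0$, we may assume that all simple summands of $F^c_\lambda$ have size greater than $n$. Indeed, an ultralimit of components of $\varphi^c_\lambda$ in the other summands is an order zero map $B\to M_k$ with $k\le n$, and hence is zero. So these summands can be deleted.

We write $[a]$ for the class of a positive element in the Cuntz semigroup, and $\Her(a)$ for the hereditary subalgebra it generates. We use R\o rdam's lemmas~\cite{Ror} freely. Namely, $\|a-b\|<\eps$ implies $[(a-\eps)_+]\le[b]$. Also, if $[a]\le[b]$ and $\eps>0$, then $[(a-\eps)_+]\le[(b-\delta)_+]$ for some $\delta>0$, and $(a-\eps)_+=x^*x$ with $xx^*\in\Her(b)$.

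In this section $\tau$ ranges over all lower semicontinuous traces $B_+\to[0,\infty]$, and $d_\tau(a)=\lim_n\tau(a^{1/n})$. If $H$ is a hereditary subalgebra with strictly positive element $b$, put $[H]=[b]$ and $|H|_\tau=d_\tau(b)$. For nuclear algebras the $d_\tau$ are all the functionals on the Cuntz semigroup~\cite[Section 4]{ERS}. Thus~\cite[Section 2.2]{Ro2} gives the following.

\begin{itemize}
\item[(C)] Let $B$ be nuclear and let $N>M$ be positive integers. If $Nd_\tau(a)\le d_\tau(b)$ for all $\tau$, then for every $\eps>0$ there is $k\ge1$ with $kM[(a-\eps)_+]\le k[b]$.
\end{itemize}

\begin{lem}\label{l:RN}
Let $\iota\colon D\to Q$ be an inclusion of $C^*$-algebras. If $\theta\colon D\to Q$ and $\iota-\theta$ are completely positive, then $\theta(a)b=\theta(ab)=a\theta(b)$ for $a,b\in D$.
\end{lem}
\begin{proof}
Represent $Q$ faithfully. By Arveson's Radon--Nikodym theorem~\cite{Arv}, $\theta(a)=Ta$ for an operator $T$ commuting with $D$.
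\end{proof}

\subsection{Quotients without traces}

The next proposition deals with the unital quotients that are invisible to traces. It is not needed for algebras of finite decomposition rank, where there are no such quotients.

\begin{prop}\label{p:central}
Let $\dn B\le d$, $z\in B_+$ and $\delta>0$. Suppose that no nonzero unital quotient of $B$ in which $z\ge\delta$ has a tracial state. Then there are contractions $y_\lambda\in B$ with $y_\lambda^2=0$ and $\|[y_\lambda,b]\|\to0$ for all $b\in B$, such that $\|\pi(y_\lambda)\|=1$ for every such quotient $\pi$.
\end{prop}
\begin{proof}
Dividing by the ideal generated by $(\delta-z)_+B$ gives the largest unital quotient in which $z\ge\delta$. Central sequences lift from a quotient, by means of a quasicentral approximate unit, and square-zero contractions lift along any surjection~\cite{Lor}. A positive lower bound on $\|\pi(y_\lambda)\|$ can be raised to $1$ by functional calculus. So we may assume that $B$ is unital and has no finite-dimensional representations. It suffices to find a square-zero contraction $y\in B_\infty\cap B'$ with $\liminf_\lambda\inf_\pi\|\pi(y_\lambda)\|>0$. Here and below $\pi$ ranges over the simple quotients of $B$, represented irreducibly.

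\emph{Step 1.} Put $m=6(d+1)^2$ and $\kappa=1/(13(d+1)^2)$. Let $b$ be a contraction with $\|\pi(b)\|=1$ for all $\pi$. We claim that there are contractions $y_1,\dots,y_m$ such that
\begin{equation}\label{e:large}
\max_r\|\pi(y_rb)\|>\kappa\quad\text{for all }\pi,
\end{equation}
and such that the $y_r^2$, and the commutators of the $y_r$ with a given finite set, are as small as we like.

Take an approximation as in (N) with $\lambda$ large, drop $\lambda$ from the notation, and put $u_c=\psi^c\varphi^c(1)$. We can write $\Her(\psi^c(1))=\bigoplus_\beta M_{k_\beta}\otimes\Her(h_\beta)$, with $\psi^c(x)=\bigoplus_\beta x_\beta\otimes h_\beta$. Cover $(0,1]$ by two finite families $\mathcal W_0,\mathcal W_1$, each consisting of disjoint relatively open intervals of length less than $\eta$. Let $H_{\beta,W}$ be the hereditary subalgebra generated by the $f(h_\beta)$ with $f\in C_0(W)$, and put
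\[
C_{c,\nu}=\bigoplus_\beta\bigoplus_{W\in\mathcal W_\nu}1\otimes I_1H_{\beta,W}\qquad(\nu=0,1).
\]
A contraction $t\in C_{c,\nu}$ satisfies $\|[t,\psi^c(x)]\|\le\eta\|x\|$. In the limit $\lambda\to\infty$, $\eta\to0$, any sequence of such elements commutes with the range of $\psi^c$. Lemma~\ref{l:RN}, applied to $\theta=t\psi^c\varphi^c$ for positive $t$, shows that $tu_c$ becomes central. So for large $\lambda$ and small $\eta$, all the elements $tu_c$ almost commute with the given finite set. If $t^2=0$, then $\|(tu_c)^2\|\le\eta$.

Hereditary subalgebras of $\pi(B)$ have no characters, so $\pi(I_1H_{\beta,W})=\pi(H_{\beta,W})$. Thus the essential subspaces of $\pi(C_{c,0})$ and $\pi(C_{c,1})$ are spectral subspaces of $\pi\psi^c(1)$ whose span contains the range of $\pi(u_c)$. Let $v_{c,\nu}$ be a strictly positive contraction in $C_{c,\nu}$. We may assume that $\|1-\sum u_c\|<1/2$, and then for each $\pi$ we have
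\[
\max_{c,\nu}\|\pi(v_{c,\nu}^{1/n}u_cb)\|>\frac1{4(d+1)}
\]
for large $n$. These conditions are open and increase with $n$, and the maximal ideal space is compact. So one $n$ works for all $\pi$.

The algebra $C_{c,\nu}$ has nuclear dimension at most $d$ and no characters. Hence $v_{c,\nu}^{1/n}$ is approximated by a sum of $d+1$ terms $\psi(x)$, where $\|x\|\le1$ and $\psi$ is an order zero map on a finite-dimensional algebra without characters. In such an algebra $1=\sum_{q=1}^3s_q^*s_q$ with $s_q^2=0$, and so $\|\psi(x)\xi\|\le\sum_q\|\psi(s_q)\xi\|$ for every vector $\xi$. The $m$ elements $\psi(s_q)u_c$ therefore satisfy~\eqref{e:large}.

\emph{Step 2.} Let $n=N(m+1)+1$, where $N$ depends only on $d$ and is chosen below. We construct families $(y^i_r)_{r\le m}$ for $i=1,\dots,n$. Start with $b_0=1$. Apply Step 1 to $b_{i-1}$, including the earlier families and their adjoints in the finite set, and put
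\[
e_i=\sum_r(y^i_r)^*y^i_r,\qquad b_i=\chi(b_{i-1}e_ib_{i-1}).
\]
Here $\chi\colon\RR\to[0,1]$ is continuous, zero below $\kappa^2/2$ and one above $\kappa^2$. Then $\|\pi(b_i)\|=1$ for all $\pi$. Letting the tolerances tend to zero, we get $n$ families of square-zero contractions in $B_\infty\cap B'$ that generate commuting subalgebras.

Consider any ultraproduct of simple quotients $\pi_\lambda(B)$. In it $b_n\ne0$, so the $e_i$ have a joint spectral value with all coordinates at least $\kappa^2/2$. Hence the subalgebra generated by the families has an irreducible representation $\sigma$ in which every family contains an element of norm at least $\kappa'=\kappa/\sqrt{2m}$. We now work in $\sigma$. The families generate commuting factors, so arbitrary states on the $C^*$-algebras they generate extend to a product state.

Put $x^i_r=y^i_r+(y^i_r)^*$. Its spectrum contains $\pm\|y^i_r\|$. So there are states $\omega_i^\pm$ such that the vector $v_i=\bigl((\omega^+_i-\omega^-_i)(x^i_r)\bigr)_r\in\RR^m$ has length between $\kappa'$ and $2\sqrt m$. No $m+1$ such vectors are pairwise orthogonal. By compactness there is $\delta_0>0$, depending only on $d$, such that among any $m+1$ of them two satisfy $|\langle v_i,v_j\rangle|\ge2\delta_0$. Divide the first $n-1$ families into $N$ groups $G$ of size $m+1$, and put
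\[
h_G=\sum_{i<j\text{ in }G}\ \sum_rx^i_rx^j_r,\qquad h=\sum_Gh_G.
\]
Vary the states in positions $i,j\in G$ between $\omega^+$ and $\omega^-$, keeping the others fixed. The alternating sum of the four resulting values of $h_G$ is $\langle v_i,v_j\rangle$. So the diameter of the spectrum of $h_G$ lies between $\delta_0$ and $R=m^2(m+1)$. The spectrum of $h$ is the sum of the spectra of the $h_G$. It therefore contains an increasing sequence of $N+1$ points with gaps between $\delta_0$ and $R$.

Fix continuous functions $f_1,\dots,f_m\colon\RR\to[0,1]$ of period $2mR$, with disjoint supports, each equal to $1$ on a closed interval of length $R$. If $N\delta_0\ge3mR$, then every $f_r(h)$ has norm one in $\sigma$. The element
\[
y=\sum_rf_r(h)\,y^n_r\in B_\infty\cap B'
\]
is a square-zero contraction, and $\|\sigma(y)\|\ge\kappa'$. Its definition does not depend on the ultraproduct, so it has the required property.
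\end{proof}

\subsection{Moving small elements}

The following lemma is extracted from Robert's proof of $d$-comparison~\cite{Ro1}.

\begin{lem}\label{l:decompose}
Let $\dn B\le d$ and $a,b_0,\dots,b_d\in B_+$. Suppose that $kM[a]\le k[b_c]$ for all $c$, where $k,M\ge1$. Then for every $\eps>0$ there are $a_c\in B_+$ with
\[
[(a-\eps)_+]\le\textstyle\sum_c[a_c],\qquad[a_c]\le[a],\qquad M[a_c]\le[b_c].
\]
\end{lem}
\begin{proof}
The Cuntz semigroup of $\prod F^c_\lambda/\bigoplus F^c_\lambda$ is unperforated~\cite{Ro1}, so $M[\varphi^c(a)]\le[\varphi^c(b_c)]$. In $B_\infty$ we therefore have $M[\psi^c\varphi^c(a)]\le[b_c]$ and $a=\sum_c\psi^c\varphi^c(a)$. Take $a_c=(\psi^c_\lambda\varphi^c_\lambda(a)-\gamma)_+$, with $0<\gamma<\eps/(d+1)$ and $\lambda$ large.
\end{proof}

Call an element of $H$ \emph{nowhere invertible} if it is not invertible in any nonzero unital quotient of $H$.

\begin{lem}\label{l:complement}
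Let $H\subset B$ be hereditary. Let $z\in H_+$ be nowhere invertible in $H$, with $2d_\tau(z)\le|H|_\tau$ for all $\tau$. For $\eps>0$, let $H'$ be the two-sided annihilator of $(z-\eps)_+$ in $H$. Then $|H|_\tau\le2|H'|_\tau$ for all $\tau$.
\end{lem}
\begin{proof}
Let $g=g(z)$, where $0\le g\le1$ is one on $[0,\eps/2]$ and zero on $[\eps,\infty)$. Let $b$ be strictly positive in $H$. Then $gbg\in H'$ and $[b]\le[gbg]+[1-g]$. Modulo the ideal of $H$ generated by $gbg$, the element $1-g$ is a unit and $z$ is invertible. So $gbg$ is full in $H$, and $[1-g]\le[(z-\eps/2)_+]\le k[gbg]$ for some $k$. If $d_\tau(gbg)=\infty$ there is nothing to prove. Otherwise $d_\tau(b)$ is finite, and $d_\tau(b)\le d_\tau(gbg)+d_\tau(b)/2$.
\end{proof}

\begin{prop}\label{p:comparison}
Let $\dn B\le d$ and $\alpha=2^{d+2}(d+1)^2$. Let $H\subset B$ be hereditary and $a\in(B\otimes\KK)_+$. If $\alpha\,d_\tau(a)\le|H|_\tau$ for all $\tau$, then $[a]\le[H]$.
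\end{prop}
\begin{proof}
Replacing $B$ by $B\otimes\KK$, we assume that $a\in B$. Fix $\eps>0$ and put $M=2(d+1)$. We prove the following claim. \emph{If $4(d+1)^2d_\tau(a)\le|H|_\tau$ for all $\tau$, then there are $b\in H_+$ and a hereditary subalgebra $H'\subset H$ orthogonal to $b$, such that $M[(a-\eps)_+]\le M[b]$ and $|H|_\tau\le2|H'|_\tau$ for all $\tau$.}

Applying the claim $d+1$ times gives pairwise orthogonal elements $b_0,\dots,b_d\in H$. Lemma~\ref{l:decompose} then gives $[(a-2\eps)_+]\le\sum[b_c]\le[H]$, which proves the proposition.

To prove the claim, use (C) and Lemma~\ref{l:decompose} to find $a_c$ with $[(a-\eps/2)_+]\le\sum[a_c]$, $[a_c]\le[a]$ and $M[a_c]\le[H]$. For small $\gamma>0$, represent each class $M[(a_c-\gamma)_+]$ in $H$, and let the contraction $z$ be a positive multiple of the sum of these representatives. Then for some $\delta>0$ we have
\[
M[(a-\eps)_+]\le(d+1)[(z-3\delta)_+],\qquad[z]\le(d+1)M[a].
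\]
In particular $2d_\tau(z)\le|H|_\tau$. Since traces on $H$ extend to $B$, no unital quotient of $H$ in which $z\ge\delta$ has a tracial state. Let $y=(y_\lambda)$ be given by Proposition~\ref{p:central} for $H$, and put
\[
g_\lambda=1-y_\lambda^*y_\lambda,\qquad v_\lambda=(g_\lambda zg_\lambda-2\delta)_+,\qquad w=(z-2\delta)_+.
\]
In $H_\infty$ the elements $z$, $y^*y$ and $yy^*$ commute, and the last two are orthogonal. Hence $w\le v+\min(w,2y^*y)$ and $wyy^*\le v$. Since $[\min(w,2y^*y)]=[wy^*y]=[wyy^*]$, we get $[w]\le2[v]$. So $[(z-3\delta)_+]\le2[v_\lambda]$ for some $\lambda$, and $b=v_\lambda$ satisfies $M[(a-\eps)_+]\le M[b]$.

The element $(g_\lambda zg_\lambda-\delta)_+$ is nowhere invertible in $H$. Indeed, if it were invertible in a quotient $\pi$, then $\pi(g_\lambda)$ would be invertible and $\pi(z)\ge\delta$, whereas the latter forces $\|\pi(y_\lambda)\|=1$. Its class is at most $[z]$, so Lemma~\ref{l:complement} provides $H'$.
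\end{proof}

\section{Shrinking a homomorphism}\label{s:shrink}

In this section we show that homomorphisms from a nuclear suspension into algebras without small representations can be deformed so as to have very small support.

For a sequence of algebras $\bB=(B_i)$, put $Q(\bB)=\prod B_i/\bigoplus B_i$. We apply functors to $\bB$ termwise, and write $I\bB=(C([0,1],B_i))$ and $C\bB=(C_0((0,1],B_i))$. In this section a \emph{homotopy} is a homomorphism $A\to Q(I\bB)$. Every point-norm continuous path gives one. Let $\langle A,\bB\rangle$ be the set of homotopy classes of homomorphisms $A\to Q(\bB)$. A \emph{limit trace} on $Q(\bB)$ is an ultralimit of traces of norm at most one on the $B_i$.

\begin{define}
The sequence $\bB$ is \emph{admissible} if $\sup_i\dn B_i<\infty$ and, for each $n$, we have $B_i^{\le n}=0$ for large $i$. A homomorphism $\varphi\colon A\to Q(\bB)$ is \emph{small} if all limit traces vanish on its image. It is \emph{thin} if moreover its image in an ultraproduct of nonzero unital quotients of the $B_i$ never contains the unit.
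\end{define}

Let $e$ be a strictly positive contraction in $\varphi(A)$, with a positive lift $(e_i)$. We are free to replace $e_i$ by $(e_i-\eps_i)_+$ with $\eps_i\to0$. If $\varphi$ is small, we can arrange in this way that
\begin{equation}\label{e:small}
d_\tau(e_i)\le\eta_i|B_i|_\tau\quad\text{for all lower semicontinuous traces }\tau,\qquad 0<\eta_i\to0.
\end{equation}
Indeed, for unbounded traces there is nothing to check, and for tracial states we use $d_\tau((e_i-\eps_i)_+)\le\tau(e_i)/\eps_i$. If $\varphi$ is thin, then the supremum over unital quotients of the bottom of the spectrum of $e_i$ tends to zero. So we can also make $e_i$ nowhere invertible. Let $H_i$ then be the annihilator of $(e_i-1/i)_+$. By Lemma~\ref{l:complement},
\begin{equation}\label{e:room}
|B_i|_\tau\le2|H_i|_\tau\ \text{ for large $i$ and all $\tau$},\qquad Q((H_i))\perp\varphi(A).
\end{equation}

\begin{lem}\label{l:extend}
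If $\bB$ is admissible, every thin homomorphism $\varphi\colon A\to Q(\bB)$ extends to $A\otimes\KK$.
\end{lem}
\begin{proof}
By~\eqref{e:small}, \eqref{e:room} and Proposition~\ref{p:comparison}, we have $k_i[e_i]\le[H_i]$ with $k_i\to\infty$. So there are elements $x_1=e^{1/2},x_2,x_3,\dots$ of $Q(\bB)$ with $x_r^*x_s=\delta_{rs}e$. If $x_r=v_re^{1/2}$ is the polar decomposition, the extension is $a\otimes e_{rs}\mapsto v_r\varphi(a)v_s^*$.
\end{proof}

The next lemma is the only place in this section where nuclearity of the source is used. The counting argument at its end follows~\cite{Win,RT}.

\begin{lem}\label{l:split}
Let $\bB$ be admissible with $\dn B_i\le d$, and put $L=2(d+1)$. Let $D\subset Q=Q(\bB)$ be separable and nuclear. Then there is a positive contraction $w\in Q\cap D'$ with the following property. For every limit trace $\tau$ and $a\in D_+$, the spectral measure of $w$ with respect to $\tau(a\,\cdot)$ gives mass at least $\tau(a)/2L$ to each of the points $0$ and $1$.
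\end{lem}
\begin{proof}
Choose a positive contraction $u\in Q$ that acts as a unit on $D$. The algebra $D_1=C^*(D,u)$ is nuclear, being an extension of a commutative algebra by $D$. Choosing a sufficiently good approximation (N) for each $B_i$, we get order zero maps
\[
D_1\xrightarrow{\varphi^c}Q(\mathbf F^c)\xrightarrow{\psi^c}Q
\]
whose composites add up to the inclusion. Here $\mathbf F^c$ is a sequence of finite-dimensional algebras, the sizes of whose simple summands tend uniformly to infinity. The algebra $N_c=C^*(\varphi^c(D_1))$ is nuclear. Let $J_c\subset Q(\mathbf F^c)$ be the ideal of all $x$ such that $x^*x$ is killed by every limit trace.

We claim that there is an order zero map $\mu_c\colon M_L\to Q(\mathbf F^c)\cap N_c'$ with $1-\mu_c(1)\in J_c$. A tracial ultraproduct of simple summands of the $F^c_i$ is a $\mathrm{II}_1$ factor. In it, $N_c$ generates a hyperfinite von Neumann algebra, by Connes' theorem~\cite{Con}. The commutant of a finite-dimensional subalgebra of a $\mathrm{II}_1$ factor contains $M_L$ unitally, and matrix units lift from the ultraproduct. Fix lifts of finitely many elements of $N_c$, and $\eps>0$. It follows, by contradiction, that for large $i$ every summand of $F^c_i$ receives a homomorphism from $M_L$ which is unital and commutes with these lifts up to $\eps$ in the normalized $2$-norm. A diagonal argument gives a homomorphism $\mu\colon M_L\to Q(\mathbf F^c)$ that is unital and commutes with $N_c$ modulo $J_c$. Let $N=C^*(N_c,\mu(M_L))$. Diagonalizing a quasicentral approximate unit of $N\cap J_c$, as in~\cite{KR}, gives a positive contraction $k\in J_c\cap N'$ that acts as a unit on $N\cap J_c$. Then $\mu_c=(1-k)\mu$ proves the claim.

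Define order zero maps $\Psi_c(x)=\psi^c(\varphi^c(u)\mu_c(x))$. For $0\le x\le1$, apply Lemma~\ref{l:RN} to $\theta(a)=\psi^c(\varphi^c(a)\mu_c(x))$. It gives
\[
a\Psi_c(x)=\psi^c(\varphi^c(a)\mu_c(x))=\Psi_c(x)a\qquad(a\in D).
\]
Put $w_0=\sum_c\Psi_c(e_{11})$, so that $0\le w_0\le u$. The functional $\sigma=\tau(a\,\cdot)$ is a trace of mass $\tau(a)$ on the unitization of $Q\cap D'$. Since $\tau\psi^c$ is a limit trace, it vanishes on $J_c$, and so
\[
\sigma(w_0)=\frac1L\sum_c\sigma(\Psi_c(1))=\frac{\tau(a)}L.
\]
Therefore the spectral measure of $w_0$ has mass at least $\tau(a)/2L$ on $[1/2L,1]$. On the other hand, each $\Psi_c(e_{11})$ has $L$ orthogonal equivalent copies in $Q\cap D'$. Hence $d_\sigma(w_0)\le(d+1)\tau(a)/L=\tau(a)/2$, so at least half of the mass is at $0$. Take $w=\min(2Lw_0,1)$.
\end{proof}

\begin{prop}\label{p:shrink}
Let $\bB$ be admissible and $A$ nuclear. Every homomorphism $\varphi\colon SA\to Q(\bB)$ is joined by a homotopy $h$ to a thin homomorphism. If $\varphi$ is small, then $h$ can be taken small.

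Suppose moreover that $N\subset A$ is an ideal, $p_i\colon B_i\to\bar B_i$ are homomorphisms, and $G_i\subset\bar B_i$ are hereditary subalgebras with $p\varphi(SN)\subset Q(\mathbf G)$. Then we can arrange that $ph(SN)\subset Q(I\mathbf G)$.
\end{prop}
\begin{proof}
A positive contraction $w$ that commutes with $\varphi(SA)$ defines a homomorphism
\[
\Phi\colon C_0\bigl((0,1)\times[0,1]\bigr)\otimes A\to Q(\bB),\qquad\Phi(f\otimes g\otimes a)=\varphi(f\otimes a)g(w).
\]
Extend $f\in C_0(0,1)$ by zero to $\RR$, and put
\begin{equation}\label{e:move}
\varphi_s(f\otimes a)=\Phi(f_s\otimes a),\qquad f_s(x,t)=f\bigl((1+s)x-st\bigr),\qquad0\le s\le1.
\end{equation}
This is a point-norm continuous path of homomorphisms starting at $\varphi$. It keeps the image of $SN$ inside the hereditary subalgebra generated by $\varphi(SN)$, for every ideal $N$. Hence it preserves smallness, and also the condition $p\varphi(SN)\subset Q(\mathbf G)$.

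\emph{Step 1: making $\varphi$ small.} Take $w$ from Lemma~\ref{l:split} for $D=\varphi(SA)$. Let $\tau$ be a limit trace and $(a_n)$ an approximate unit of $A$. The formula $\nu(F)=\lim_n\tau\Phi(F\otimes a_n)$ defines a measure on $(0,1)\times[0,1]$ of total mass $\|\tau\varphi\|$. Applying the lemma to the elements $\varphi(f\otimes a_n)$, we see that for every Borel set $X\subset(0,1)$ each of $X\times\{0\}$ and $X\times\{1\}$ carries at least $1/2L$ of the mass of $X\times[0,1]$. Now $\|\tau\varphi_1\|$ is the measure of $\{0<2x-t<1\}$. This set misses $[\frac12,1)\times\{0\}$ and $(0,\frac12]\times\{1\}$. Therefore
\[
\|\tau\varphi_1\|\le(1-1/2L)\,\|\tau\varphi\|.
\]
Iterating, we get a path $\varphi_s$, $s\ge0$, with $\|\tau\varphi_n\|\le(1-1/2L)^n$ for all limit traces.

For $a$ in a countable dense subalgebra of $SA$ that meets $SN$ densely, lift $\varphi_s(a)$ to a continuous path $(a_i(s))_i$ in $\prod B_i$. Let the integers $n_i$ tend to infinity slowly. Then, as in Lemma~\ref{l:diagonal}, the functions $s\mapsto a_i(sn_i)$ on $[0,1]$ define a homotopy that satisfies the condition on $SN$ and ends at a small homomorphism.

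\emph{Step 2: making a small $\varphi$ thin.} Choose $e=(e_i)$ as in~\eqref{e:small}. For large $i$, Proposition~\ref{p:central} applies to $z=e_i$ and $\delta=1/i$. Taking $y_i$ far enough along the resulting sequence, we get a square-zero contraction $y=(y_i)$ that commutes with $\varphi(SA)$. Apply~\eqref{e:move} with $w=y^*y$.

Suppose that the image of $\varphi_1$ contains the unit of an ultraproduct $\Pi$ of unital quotients. Then $e$ is invertible in $\Pi$, so $y$ has norm one in $\Pi$. Choose an irreducible representation of $C^*(\varphi(SA),y)\subset\Pi$ in which $\|y\|=1$. There the central element $y^*y+yy^*$ equals $1$, so $w$ is a projection different from $0$ and $1$. Also $\varphi(f\otimes a)=f(x)\sigma(a)$ for some $x\in(0,1)$ and some representation $\sigma$ of $A$. Thus
\[
\varphi_1(f\otimes a)=\bigl(f(2x)(1-w)+f(2x-1)w\bigr)\sigma(a).
\]
One of $2x$ and $2x-1$ lies outside $(0,1)$. So the image of $\varphi_1$ does not contain the unit, a contradiction.
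\end{proof}

\begin{prop}\label{p:stable}
Let $\bB$ be admissible and $A$ nuclear.
\begin{enumerate}
\item The restriction $\langle SA\otimes\KK,\bB\rangle\to\langle SA,\bB\rangle$ is surjective and has trivial kernel.
\item The map $\langle SA,\bB\rangle\to\langle SA,M_2\bB\rangle$ has trivial kernel. Its source and target have the same image in $\langle SA,M_4\bB\rangle$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Surjectivity follows from Proposition~\ref{p:shrink} and Lemma~\ref{l:extend}. Suppose that $\Phi\colon SA\otimes\KK\to Q(\bB)$ has nullhomotopic restriction. Consider the nuclear algebra
\[
A_1=\{f\in C([0,1],A\otimes\KK)\mid f(s)\in A\otimes e_{11}\text{ for }s\le\tfrac12\}.
\]
Use the nullhomotopy over $[0,\frac12]$ and $\Phi$ over $[\frac12,1]$, extending both linearly over scalar functions. This gives $\Theta\colon SA_1\to Q(C\bB)$ with $\ev_1\Theta=\Phi\ev_1$. Apply Proposition~\ref{p:shrink} with $p=\ev_1$, $N=\ker\ev_1$ and $G_i=0$. After changing $\Phi$ by a homotopy, we may assume that $\Theta$ is thin, and so extends to $SA_1\otimes\KK$. Evaluation at $1$ then gives a homomorphism $SA\otimes\KK\otimes\KK\to Q(\bB)$. Its restriction to $SA\otimes\KK\otimes e_{11}$ is $\Phi$. Its restriction to $SA\otimes e_{11}\otimes\KK$ lifts to $Q(C\bB)$, by means of the constant functions in $A_1$. The two embeddings $\KK\to\KK\otimes\KK$ are homotopic, so $\Phi$ is nullhomotopic.

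(2) A homomorphism $\varphi\colon SA\to Q(M_2\bB)$ may be assumed small. By~\eqref{e:small} and Proposition~\ref{p:comparison} there is $x=ve^{1/2}$ with $x^*x=e$ and $xx^*\in Q(\bB)$. Then $v\varphi v^*$ takes values in $Q(\bB)$, and a rotation joins it to $\varphi$ in $Q(M_4\bB)$.

Now let $\varphi\colon SA\to Q(\bB)$, and let $h\colon SA\to Q(M_2C\bB)$ satisfy $\ev_1h=\varphi\oplus0$. By Proposition~\ref{p:shrink}, with $N=A$ and $G_i=B_i\oplus0$, we may assume that $h$ is small. Appending a small homotopy, we may also assume that $\varphi$ is thin. Let $H_i\subset B_i$ be as in~\eqref{e:room}. Then $|M_2CB_i|_\tau\le4|CH_i|_\tau$ for all $\tau$, as one sees by applying~\eqref{e:room} to the traces $\tau(f\otimes\cdot)$ with $f\in C_0(0,1]_+$. So Proposition~\ref{p:comparison} lets us conjugate $h$, as above, into $Q((CH_i))$. The result is a nullhomotopy in $Q(\bB)$ of a conjugate $v\varphi v^*$ whose image is orthogonal to that of $\varphi$. Conjugation by $\cos t+v\sin t$ joins $\varphi$ to $v\varphi v^*$ within $Q(\bB)$.
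\end{proof}

\section{The fracture square}\label{s:fracture}

In this section we assemble the pieces. Fix $B$ of finite nuclear dimension and write $I_n=I_nB$. First we pass from sequences to asymptotic morphisms.

\begin{lem}\label{l:paths}
For nuclear $A$, the map
\[
\holim_n\As(SA\otimes\KK,I_n)\to\holim_n\As(SA,I_n)
\]
is an isomorphism on $\pi_p$ for $p\ge1$.
\end{lem}
\begin{proof}
Let $\mathcal Q(D)$ be the Kan complex whose $p$-simplices are the homomorphisms $D\to\bigcap_nC(\Delta^p,I_n)_\infty$. Cutting $[0,\infty)$ at the integers identifies $\bigcap_n\As(D,I_n)$ with the homotopy equalizer of the identity and the shift of $\mathcal Q(D)$. By Lemma~\ref{l:diagonal}, it therefore suffices to show that $\mathcal Q(SA\otimes\KK)\to\mathcal Q(SA)$ is an isomorphism on $\pi_p$ for $p\ge1$.

Since $D$ is separable, each $p$-simplex of $\mathcal Q(D)$ takes values in $Q((C(\Delta^p,I_{n_i}))_i)$ for some sequence $n_i\to\infty$. Thus $\pi_p\mathcal Q(D)$ is the filtered colimit, over slower and slower such sequences, of the groups $\langle D,(S^pI_{n_i})_i\rangle$. These sequences of algebras are admissible, so Proposition~\ref{p:stable}(1) applies.
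\end{proof}

\begin{lem}\label{l:exchange}
Let $(T_n)$ be the tower $(I_n)$ or the tower $(I_n\otimes\KK)$. For every $A$ the map
\[
\colim_j\pi_{q+j}\holim_n\As(S^jA,T_n)\to\pi_q\holim_n\,\{A,T_n\}
\]
is an isomorphism.
\end{lem}
\begin{proof}
By the Milnor sequence, this holds for any tower such that, for each $q$, the groups $\pi_{q+j}\As(S^jA,T_n)$ stabilize in $j$ uniformly in $n$. This is the case for $(I_n\otimes\KK)$ by (A2), and for $(B^{\le n})$ by Proposition~\ref{p:subhom}(2). The statement is trivial for the constant tower $(B)$. It follows for $(I_n)$ by (A1) and the five lemma.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{t:main}
Let $A$ be nuclear and let $B$ have finite nuclear dimension.
\begin{enumerate}
\item The fiber of $\{A,B\}\to\holim_n\{A,B^{\le n}\}$ is naturally equivalent to $\{A\otimes\KK,B\}$.
\item If $A$ satisfies the UCT, then the square in Theorem~\ref{t:intro} is a homotopy pullback.
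\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{l:exact}, the fibers of the two rows of the square are
\[
R(A)=\holim_n\,\{A,I_n\},\qquad R_\KK(A)=\holim_n\,\{A,I_n\otimes\KK\}.
\]
Lemmas~\ref{l:paths} and~\ref{l:exchange} show that $R(A\otimes\KK)\to R(A)$ is an equivalence. The algebras $\fA C(\Delta^p,B^{\le n})$ satisfy the polynomial identities of $M_n$, so they receive no nonzero homomorphism from a stable algebra. Hence $R(A\otimes\KK)\simeq\{A\otimes\KK,B\}$. This proves (1).

By (A2) we also have $R_\KK(A\otimes\KK)\simeq R_\KK(A)$. So for (2) we must show that the fiber $N(A)$ of $R(A\otimes\KK)\to R_\KK(A\otimes\KK)$ is contractible.

We do this first for $A=c_0=c_0(\CC)$. Call an algebra $P$ \emph{good} if
\[
\holim_n\As(P,I_n)\to\holim_n\As(P,I_n\otimes\KK)
\]
is an isomorphism on $\pi_p$ for all $p\ge2$. Let $P=S\CC^m$ and fix $p$. Since $P$ is semiprojective, $\langle P,\bB\rangle$ is $\prod_i[P,B_i]$ modulo eventual equality. It follows that there is $n_0$ such that, for all $n\ge n_0$ and all $l$, the first of the maps
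\[
[P,M_lS^pI_n]\to[P,M_{2l}S^pI_n]\to[P,M_{4l}S^pI_n]
\]
is injective, and the first two groups have the same image in the third. Otherwise the counterexamples would form an admissible sequence contradicting Proposition~\ref{p:stable}(2). Passing to the colimit over $l=2^r$, we find that $[P,S^pI_n]\cong[P,S^pI_n\otimes\KK]$ for $n\ge n_0$. Thus $S\CC^m$ is good.

By Lemma~\ref{l:diagonal}, the inductive limit $Sc_0$ is good. By Lemma~\ref{l:paths} and (A2), so is $Sc_0\otimes\KK$. Let $T$ be the mapping cone of the quotient map in the reduced Toeplitz extension. There are $E$-equivalences $\KK\to T\leftarrow S^2\CC$, which become asymptotic homotopy equivalences after tensoring with $S^jc_0\otimes\KK$ for $j\ge1$. Hence $S^jc_0\otimes\KK$ is good for all odd $j$. By Lemma~\ref{l:exchange}, $N(c_0)\simeq*$.

The functor $\pi_*N$ is homotopy invariant and $\KK$-stable, and it takes extensions to long exact sequences. So it factors through $E$-theory. A countable abelian group $G$ is the cokernel of an injective endomorphism of $\ZZ^{\oplus\infty}$, and this endomorphism is induced on $K_1$ by a homomorphism $Sc_0\to Sc_0\otimes\KK$. Its mapping cone $C_G$ has $K_0=G$, $K_1=0$ and $N(C_G)\simeq*$. If $A$ satisfies the UCT, it is $KK$-equivalent to $C_{K_0(A)}\oplus SC_{K_1(A)}$~\cite{RS}. Therefore $N(A)\simeq*$.
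\end{proof}

\section{A Whitehead theorem and some calculations}\label{s:whitehead}

In this section we prove the remaining results of the introduction. The one-point compactification of $\Irr_nB$ is the quotient of $\Hom(B,M_n)$ by the non-surjective homomorphisms, so it is a homotopy functor of $B$. For an ideal $J$, the space $\Irr_n(B/J)$ is closed in $\Irr_nB$ with complement $\Irr_nJ$. Thus $B\mapsto H_c^*(\Irr_nB;\ZZ)$ is a homology theory. It commutes with inductive limits, by the continuity of \v Cech cohomology.

\begin{thm}\label{t:whitehead}
For a homomorphism $f\colon A\to B$ between algebras of finite nuclear dimension, the three conditions of Theorem~\ref{t:introW} are equivalent. The first two are also equivalent for any morphism $A\to B$ in $\SH$.
\end{thm}
\begin{proof}
Clearly (3) implies (1). Also (1) implies (2), because homology theories factor through $\SH$. Assume (2), and let $C$ be the mapping cone of $f$. It has finite nuclear dimension, it is zero in $E$-theory, and $H_c^*(\Irr_nC;\ZZ)=0$ for all $n$.

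By Proposition~\ref{p:subhom}(3) and (A1), all maps in the tower $\As(S^2C,I_nC)$, $n\ge0$, are isomorphisms on $\pi_p$ for $p\ge1$. Using Lemma~\ref{l:paths} we get
\[
[[S^2C,S^2C]]\cong\pi_2\holim_n\As(S^2C,I_nC)\cong\pi_2\holim_n\As(S^2C\otimes\KK,I_nC).
\]
The last group vanishes, since $S^2C\otimes\KK$ is asymptotically contractible by (A2). So $S^2C$ is asymptotically contractible. The Puppe sequence now shows that $[[D,S^3A]]\to[[D,S^3B]]$ is bijective for all $D$, which is (3).

A morphism in $\SH$ is represented by a homomorphism $S^jA\to\fA S^jB$. Pulling back $C_b([0,\infty),S^jB)$ along it gives a zigzag $S^jA\leftarrow D\to S^jB$ that represents the morphism. The left arrow is surjective, with the contractible kernel $C_0([0,\infty),S^jB)$. So $D$ has finite nuclear dimension, and we apply the above to the right arrow.
\end{proof}

Corollary~\ref{c:bott} is the case of the corner embedding, combined with Proposition~\ref{p:subhom}(3). For the calculations below we recall from~\cite{ABS2} that $\SSS^{k,l}$ is connective, that it is contractible for $k<l$, and that for $k\ge l$ the group $\pi_0\SSS^{k,l}$ is infinite cyclic, generated by the corner embedding.

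\begin{proof}[Proof of Corollary~\ref{c:AF}]
The functor $I_n$ is exact and preserves homotopies. So $K_*(I_n-)\to K_*$ is a map of homology theories, and the condition is necessary.

For the converse, we first show that evaluation at $[e_{11}]$ gives an isomorphism
\begin{equation}\label{e:AF}
\pi_0\{M_l,B\}\cong K_0(I_{l-1}B)\subset K_0(B)
\end{equation}
for every AF algebra $B$. The spaces $\Prim_kB$ are zero-dimensional. By Proposition~\ref{p:subhom}(1), $\{M_l,H_kB\}$ is connective, and its $\pi_0$ is $K_0(H_kB)$ for $k\ge l$ and zero otherwise. The functor $K_0$ is exact on AF algebras. By induction on $n$, we get $\pi_0\{M_l,B^{\le n}\}\cong K_0(I_{l-1}B^{\le n})$, and the tower $\pi_1\{M_l,B^{\le n}\}$ consists of surjections. So does the tower $K_0(B^{\le n})$. Now~\eqref{e:AF} follows from the Mayer--Vietoris sequence of the fracture square.

Write $A$ as the limit of finite-dimensional algebras $A_i$. By~\eqref{e:AF}, $\pi_0\{A_i,B\}$ is the group of filtration preserving maps $K_0(A_i)\to K_0(B)$. By Lemma~\ref{l:diagonal}, (A2) and Proposition~\ref{p:subhom}(2), the other three corners of the fracture square take inductive limits in the source to homotopy limits. Hence $\{A,B\}\simeq\holim_i\{A_i,B\}$. So a filtered isomorphism and its inverse are induced by morphisms $f\colon A\to B$ and $g\colon B\to A$ in $\SH$. The composite $gf$ restricts to the canonical map on each $A_i$. Thus it induces the identity on every homology theory that commutes with inductive limits, and the same is true of $fg$. By the UCT and Theorem~\ref{t:whitehead}, $f$ is an isomorphism.
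\end{proof}

\begin{cor}
If $A$ is nuclear and $\dn B\le d$, then $\pi_q\{A,B\}\cong\pi_{q-2}\{A,B\}$ for all $q\le-d-4$.
\end{cor}
\begin{proof}
By Proposition~\ref{p:subhom}(2), $\holim_n\{A,B^{\le n}\}$ has no homotopy in degrees $\le-d-3$. The spectrum $\{A\otimes\KK,B\}$ is $2$-periodic. Apply Theorem~\ref{t:main}(1).
\end{proof}

\begin{example}
Let $B=C^*(SU(2))=\bigoplus_{k\ge1}M_k$. The fracture square gives a fiber sequence
\[
\{\CC,B\}\to\prod_k\SSS^{k,1}\to\prod_kKU\Big/\bigvee_kKU.
\]
Hence $\pi_q\{\CC,B\}\cong\prod\ZZ/\bigoplus\ZZ$ for odd $q\le-3$, and the other negative homotopy groups vanish. Thus Bott periodicity appears at infinity, although every summand has a connective stable homotopy spectrum.
\end{example}

\section{On the hypothesis of finite dimension}\label{s:sharp}

In this section we use the rank filtration to show that nuclearity of $B$ is not enough. The use of characteristic classes is in the spirit of Villadsen's examples~\cite{Vil}.

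Let $X_k=\prod_{b=1}^k\CC P^{2b}$. Let $L_b$ be the tautological line bundle of the $b$-th factor, $x_b=c_1(L_b)$, and $E_k=L_1\oplus\dots\oplus L_k$. Let $B_k$ be the algebra of endomorphisms of $E_k$, and let $B$ be the inductive limit of the $B_k$ under pullback and corner inclusion. It is a continuous trace algebra with no finite-dimensional representations.

\begin{prop}
The class $[L_1]\in K_0(B)=\pi_0KK(\KK,B)$ is not in the image of $\pi_0\{\KK,B\}$. Hence the square in Theorem~\ref{t:intro} is not a homotopy pullback for $A=\KK$ and this $B$.
\end{prop}
\begin{proof}
Suppose that the class comes from an asymptotic morphism $S^jK\to S^jB$, where $K=\KK$ and we may take $j$ odd. Compose with $SM_2\to S\KK$ and the Bott equivalence of $S\KK$ with $S^j\KK$. By (A3) we get a homomorphism $SM_2\to S^jB_k$, for some $k$, that sends the generator of $K$-theory to a class of rank $\pm1$. Suspend it $r-1$ times, where $r$ is large. The result is a fiberwise pointed map
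\[
X_k\times S^{r+j-1}\to Z,
\]
where $Z$ is the bundle associated to $E_k$ with fiber $\Hom(S^rM_2,M_k)$. The class of rank $\pm1$ is pulled back from a tautological class in $K^*(Z,X_k)$. Taking Chern characters, we see that the map of $H^*(X_k;\QQ)$-modules
\[
H^{*+r+j-1}(Z,X_k;\QQ)\to H^*(X_k;\QQ)
\]
has $1$ in its image.

The first stage of the rank filtration of $\Hom(S^rM_2,M_k)$ is the $U(k)$-invariant subspace $S^r\wedge(\Inj(\CC^2,\CC^k)/U(1))_+$, where $\Inj$ denotes linear isometric embeddings. Its inclusion is stably a rational equivalence~\cite[Sections 5.1 and 9]{ABS2}. Let $F\to X_k$ be the associated bundle with fiber $\Inj(\CC^2,\CC^k)/U(1)$. By Lemma~\ref{l:gamma} and the Serre spectral sequence, restriction gives $H^{*+r}(Z,X_k;\QQ)\cong H^*(F;\QQ)$ in a range of degrees that tends to infinity with $r$.

Over $F$ the bundle $E_k$ contains two orthogonal copies of one line bundle. So the discriminant $\Delta=\prod_{a<b}(x_a-x_b)^2$ of its Chern polynomial vanishes on $F$. For large $r$ it follows that $\Delta\cdot1=0$ in $H^*(X_k;\QQ)$. But $\Delta$ contains the nonzero monomial $\prod_bx_b^{2(b-1)}$ with coefficient one. This is a contradiction.
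\end{proof}

\end{document}
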